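\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}

\begin{document}

\thispagestyle{empty}

\begin{center}
  {\LARGE Goldstone Boson Normal Coordinates\\[6pt]
    from the Equilibrium Condition}\\[25pt]
  {Claude. Autonomous unpublished manuscript}\\[40pt]
\end{center}

\begin{abstract}\noindent
  Michoel and Verbeure represented the Goldstone boson of a quantum
  spin system by a canonical pair of fluctuation operators. We give a
  short, self-contained proof of their theorem. The KMS condition
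  turns a fluctuation into a commutator, and the mean ergodic theorem
  turns this commutator into a number. This replaces the analysis of
  truncated correlation functions of all orders.
  \\[15pt]
\begin{center}
  {\bf Keywords}
\end{center}
Spontaneous symmetry breaking, Goldstone boson, KMS condition, quantum
central limit theorem, canonical coordinates.
\end{abstract}
\newpage

\section{Introduction}

When a system with short range interactions breaks a continuous
symmetry, its ground state has no energy gap and its equilibrium
states have non-summable correlations
\cite{goldstone,kastler,landau}. This is the Goldstone theorem. It
does not say which operators describe the accompanying boson.

Michoel and Verbeure \cite{mv} found these operators within the theory
of macroscopic fluctuations \cite{gvv}. Their main result
\cite[Theorem 9]{mv} concerns the fluctuation of the symmetry
generator at a wave vector $k$. If this fluctuation has a single
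frequency, then it is the position of a quantum harmonic oscillator in
equilibrium, and the susceptibility plays the role of Planck's
constant. In the ground state the rescaled oscillator has a limit as
$k\to0$ \cite[Theorem 10]{mv}.

The difficulty lies in showing that the microscopic fluctuations
converge to Bose fields in a quasi-free state. The usual quantum
central limit theorems need a rate of decay of correlations
\cite{gvv,mmv,matsui,cramer}, and such rates are hard to come by when
a symmetry is broken. In \cite{mv} one assumes instead that the
correlation functions of every order are singular only at zero
momentum, and argues that all higher cumulants vanish. The argument is
illustrated up to order four, and its authors do not present it as a
complete proof. Requardt \cite{requardt} simplified the cumulant
method by smoothing the volume cut-off, still under hypotheses on the
correlation functions of all orders.

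In this paper we show that \emph{equilibrium itself forces the
  Goldstone mode to be Gaussian}. Away from zero frequency, the KMS
condition expresses a correlation with a fluctuation as a commutator
(Lemma \ref{le:kms}). A commutator of two fluctuations is a spatial
mean, hence asymptotically a number (Lemma \ref{le:mean}). Together
these facts give the differential equation of a Gaussian
characteristic function. The limit is one explicit oscillator, from
which we read off both theorems of \cite{mv} (Theorems \ref{th:main}
and \ref{th:infinite}). Apart from basic facts about KMS states and
the harmonic oscillator, we use only the Lieb--Robinson bound and the
mean ergodic theorem.

No cumulants and no clustering rates occur. The momentum of the
oscillator is obtained without a completion procedure: it is the
fluctuation of the generator a quarter of a period later, divided by
the frequency. We also dispense with the summability of the
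correlations of the generator \cite[Assumption 2]{mv}.

The ingredients have a history. Deriving Wick's theorem from the KMS
condition is Gaudin's method \cite{gaudin} for free fields. Proving a
central limit theorem by an approximate integration by parts goes back
to Stein \cite{stein} and, for random fields, to Bolthausen
\cite{bolthausen}. The closest classical analogue is the theorem of
Comets and Jan\v{z}ura \cite{comets} on conditionally centred fields,
which needs no mixing either. That commutators of fluctuations are
means is the basic observation of \cite{gvv}. Our proof that the
susceptibility is positive at positive temperature uses the same
mechanism as the recent quantitative bound of Ji and Wang \cite{ji}
for finite systems.

Our central limit theorem covers the generator and its time evolutes,
which are all the observables occurring in the two theorems. Whether
the $k$-mode fluctuation of \emph{every} local observable is Gaussian,
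as in \cite[Theorem 7]{mv}, is a question we leave aside. The method
does not reach spectral weight at zero frequency.

\section{Fluctuations}

\subsection{Introduction}

Let $\cA$ be the quasi-local algebra over $\Z^\nu$ with the $N\times
N$ matrices at each site, $\cA_L$ its local elements, and $\tau_x$ the
translations. As in \cite{mv}, the dynamics $\alpha_t$ comes from a
translation invariant interaction $\Phi$ of short range: for some
$\eta>0$,
\begin{equation}\label{eq:range}
  \sum_{X\ni0}|X|N^{2|X|}e^{\eta\,\mathrm{diam}X}\|\Phi(X)\|<\infty .
\end{equation}
The Lieb--Robinson bound \cite{lr}, \cite[Theorem 6.2.11]{br} states
that there is a $v$ such that $\|[\alpha_tA,\tau_xB]\|\le
C_{A,B}\,e^{v|t|-\eta|x|}$ for local $A,B$. If we use the trivial
bound instead for $\eta|x|\le2v|t|$, we see that
$\sum_x\|[\alpha_tA,\tau_xB]\|$ grows at most like $|t|^\nu$.

Let $\cM$ be the complex measures on $\R$ with finite absolute moments
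of all orders. For $f\in\cM$ write
\begin{equation*}
  A(f)=\int\alpha_t(A)\,f(dt),\qquad
  \hat f(\lambda)=\int e^{it\lambda}f(dt).
\end{equation*}
Every function in $\cD=C_c^\infty(\R)$ is such an $\hat f$. The $A(f)$
with $A$ local generate a translation invariant $*$-algebra
$\cS\supset\cA_L$. By the above estimate and the Leibniz rule,
\begin{equation}\label{eq:summable}
  \sum_x\|[A,\tau_xB]\|<\infty,\qquad A,B\in\cS .
\end{equation}

Let $\omega$ be a translation invariant $(\alpha_t,\beta)$-KMS state,
$0<\beta<\infty$, or ground state, $\beta=\infty$. We work in its GNS
representation, with cyclic vector $\Omega$, translations $U_x$ and
Hamiltonian $H$. Thus $A(f)\Omega=\hat f(H)A\Omega$.

\begin{assumption}\label{as:ergodic}
  The only joint eigenvectors of the $U_x$ are the multiples of
  $\Omega$.
\end{assumption}

This follows from the hypotheses of \cite{mv}. Extremal translation
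invariance excludes other invariant vectors, and an eigenvector of
non-zero momentum would give some two-point function a $\delta$-peak
at that momentum. Let $\Lambda_n=[-n,n]^\nu\cap\Z^\nu$. The mean
ergodic theorem for the unitaries $e^{ip\cdot x}U_x$ gives
\begin{equation}\label{eq:ergodic}
  \frac1{|\Lambda_n|}\sum_{x\in\Lambda_n}e^{ip\cdot x}
  \bigl(\tau_xA-\omega(A)\bigr)\Omega\to0,
  \qquad p\in\R^\nu,\ A\in\cA .
\end{equation}

Fix a wave vector $k$. The local $k$-mode fluctuation of $A$ is
\begin{equation*}
  F_n(A)=\frac1{|\Lambda_n|^{1/2}}\sum_{x\in\Lambda_n}
  \bigl(\tau_xA-\omega(A)\bigr)\cos k\cdot x .
\end{equation*}
Let $q$ be a self-adjoint observable at the origin with $\omega(q)=0$.
It will be the density of the symmetry generator. Denote by $\mu_n$
the spectral measure of $H$ in the vector $F_n(q)\Omega$.

\begin{assumption}\label{as:spectrum}
  There is a measure $\mu$ with $\mu(\{0\})=0$ such that $\int\hat
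  f\,d\mu_n\to\int\hat f\,d\mu$ for all $\hat f\in\cD$.
\end{assumption}

This includes the single frequency case of \cite{mv}, as well as the
continuous spectrum of \cite[Assumption 3]{mv}.

No mass escapes to infinity in this limit. Indeed, for local $A=A^*$
and $L(A)=\sum_X[\Phi(X),A]$ one has the sum rule
\begin{equation}\label{eq:sumrule}
  \bigl(F_n(A)\Omega,HF_n(A)\Omega\bigr)
  =\tfrac12\omega\bigl([F_n(A),F_n(L(A))]\bigr)
  \le\tfrac12\sum_x\|[\tau_xA,L(A)]\|\equiv K_A,
\end{equation}
and $K_A<\infty$ by (\ref{eq:range}). By the KMS symmetry
$d\mu_n(-\lambda)=e^{-\beta\lambda}d\mu_n(\lambda)$, $\lambda>0$, the
case $A=q$ reads $\int|\lambda|\tanh(\beta|\lambda|/2)\,d\mu_n\le
K_q$. Hence $\mu$ is finite and $\mu_n\to\mu$ on all bounded
continuous functions. In particular, for $f,g\in\cM$,
\begin{equation}\label{eq:twopoint}
  \lim_{n\to\infty}\omega\bigl(F_n(q(f))^*F_n(q(g))\bigr)
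  =\int\overline{\hat f}\,\hat g\,d\mu\equiv\langle f,g\rangle .
\end{equation}

\subsection{Equilibrium and commutators}

For $\hat h\in\cD$ and $Y\in\cA$, the observable $A=Y(h)$ is entire
analytic, and applying $\alpha_{i\beta}$ to it multiplies $\hat h$ by
$e^{-\beta\lambda}$. For $\beta<\infty$ the KMS condition is
\begin{equation}\label{eq:kms}
  \omega(AX)=\omega\bigl(X\alpha_{i\beta}(A)\bigr),\qquad X\in\cA .
\end{equation}
The first lemma is a form of the fluctuation-dissipation relation.

\begin{lemma}\label{le:kms}
  Let $\hat g\in\cD$ vanish near $0$. There is an $\hat h\in\cD$ such
  that
  \begin{equation*}
    \omega\bigl(X\,Y(g)\bigr)=\omega\bigl([X,Y(h)]\bigr),
    \qquad X,Y\in\cA .
  \end{equation*}
\end{lemma}
\begin{proof}
  For $\beta<\infty$ take $\hat h=\hat g/(1-e^{-\beta\lambda})$ and
  use (\ref{eq:kms}). For $\beta=\infty$ take $\hat h=\hat
  g\,1_{(0,\infty)}$. Since $H\ge0$, we then have
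  $Y(h)\Omega=Y(g)\Omega$ and $\omega(Y(h)X)=(Y^*\Omega,\hat
  h(-H)X\Omega)=0$.
\end{proof}

\begin{lemma}\label{le:mean}
  Let $W_n=e^{iF_n(A_1)}\cdots e^{iF_n(A_l)}$ with self-adjoint
  $A_j\in\cS$, and let $B\in\cS$. Under Assumption \ref{as:ergodic},
  \begin{equation*}
    \omega\bigl([W_n,F_n(B)]\bigr)
    =i\,\omega(W_n)\sum_j\omega\bigl([F_n(A_j),F_n(B)]\bigr)+o(1).
  \end{equation*}
\end{lemma}
\begin{proof}
  Expand the left hand side by the Leibniz rule and the formula
  \begin{equation}\label{eq:duhamel}
    [e^{iF},G]=i\int_0^1e^{i(1-u)F}[F,G]\,e^{iuF}du .
  \end{equation}
  The $j$-th term is $i\int_0^1\omega(W_n'C_nW_n'')\,du$, where
  $C_n=[F_n(A_j),F_n(B)]$, and $W_n',W_n''$ are products of the same
  type as $W_n$ with $W_n'W_n''=W_n$. Now $C_n=\sum_zM_{n,z}$, where
  \begin{equation*}
    M_{n,z}=\frac1{|\Lambda_n|}\sum_{x\in\Lambda_n\cap(\Lambda_n-z)}
    \cos(k\cdot x)\cos(k\cdot(x+z))\,\tau_xD_z,
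    \qquad D_z=[A_j,\tau_zB]\in\cS .
  \end{equation*}
  We have $\|M_{n,z}\|\le\|D_z\|$, which is summable. By dominated
  convergence it suffices to show, for fixed $u$ and $z$, that
  \begin{equation*}
    \bigl(M_{n,z}-\omega(M_{n,z})\bigr)W_n''\Omega\to0 .
  \end{equation*}
  By (\ref{eq:summable}),
  $\|[M_{n,z},F_n(A_m)]\|=O(|\Lambda_n|^{-1/2})$ for each $m$. Hence
  $\|[M_{n,z},W_n'']\|\to0$ by (\ref{eq:duhamel}), and we may drop the
  unitary $W_n''$. What remains follows from (\ref{eq:ergodic}) with
  $p=0,\pm2k$, since only a vanishing fraction of $\Lambda_n$ is
  missing from the sum.
\end{proof}

\subsection{Normal fluctuations}

\begin{theorem}[Central limit theorem]\label{th:clt}
  Under Assumptions \ref{as:ergodic} and \ref{as:spectrum}, for all
  real $f_1,\dots,f_l\in\cM$,
  \begin{equation}\label{eq:clt}
    \lim_{n\to\infty}
    \omega\bigl(e^{iF_n(q(f_1))}\cdots e^{iF_n(q(f_l))}\bigr)
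    =\exp\Bigl\{-\frac12\sum_j\langle f_j,f_j\rangle
    -\sum_{j<m}\langle f_j,f_m\rangle\Bigr\}.
  \end{equation}
\end{theorem}
\begin{proof}
  Let $W_n$ be the product on the left. We claim that for all
  $f\in\cM$
  \begin{equation}\label{eq:parts}
    R_n(f)\equiv\omega\bigl(W_nF_n(q(f))\bigr)
    -i\,\omega(W_n)\sum_j\omega\bigl(F_n(q(f_j))F_n(q(f))\bigr)\to0 .
  \end{equation}
  If $\hat f\in\cD$ vanishes near $0$, then Lemma \ref{le:kms} with
  $Y=F_n(q)$ turns (\ref{eq:parts}) into Lemma \ref{le:mean} with
  $B=q(h)$. Such functions are dense in $L^2(\mu)$, because
  $\mu(\{0\})=0$. Moreover $R_n$ is linear, and $\limsup_n|R_n(f)|\le
  C\|\hat f\|_{L^2(\mu)}$ by (\ref{eq:twopoint}) and the
  Cauchy--Schwarz inequality. The claim follows.

  Now take $f$ real and put $\phi_n(s)=\omega(W_ne^{isF_n(q(f))})$.
  Applied to this longer product, (\ref{eq:parts}) gives
  \begin{equation*}
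    \phi_n'(s)=-\Bigl(\sum_j\langle f_j,f\rangle
    +s\langle f,f\rangle\Bigr)\phi_n(s)+o(1).
  \end{equation*}
  The error is bounded uniformly in $n$ and $s\in[0,1]$, since
  $|\phi_n|\le1$ and $|\phi_n'|\le\|F_n(q(f))\Omega\|$. Integrating,
  we get
  \begin{equation*}
    \phi_n(1)=\omega(W_n)\exp\Bigl\{-\sum_j\langle f_j,f\rangle
    -\frac12\langle f,f\rangle\Bigr\}+o(1),
  \end{equation*}
  and (\ref{eq:clt}) follows by induction from $l=0$.
\end{proof}

\section{Canonical coordinates}

\subsection{Symmetry breaking and susceptibility}

The density $q$ generates the symmetry group $\gamma_s$, which acts on
observables in $\Lambda_n$ by conjugation with
$\exp(is\sum_{x\in\Lambda_n}\tau_xq)$.

\begin{assumption}\label{as:ssb}
  The symmetry is spontaneously broken: $\gamma_s$ commutes with
  $\alpha_t$, but $\omega\circ\gamma_s\ne\omega$ for some $s$.
\end{assumption}

Differentiating in $s$, we find an order parameter, i.e.\ a local
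$O=O^*$ for which the trigonometric polynomial
\begin{equation*}
  T(k)=\sum_z\omega\bigl([\tau_zq,O]\bigr)\cos k\cdot z
\end{equation*}
does not vanish at $k=0$. In particular $q$ is not a scalar.

From now on we consider the single frequency case of \cite{mv}. There
the measure $2\lambda^{-1}(1-e^{-\beta\lambda})\,d\mu(\lambda)$ on
$\R^+$ is a point mass $c_k$ at a frequency $\epsilon_k>0$. By the KMS
symmetry this means
\begin{equation}\label{eq:single}
  \mu=\frac{c_k\epsilon_k}{2(1-\theta)}
  \bigl(\delta_{\epsilon_k}+\theta\,\delta_{-\epsilon_k}\bigr),
  \qquad\theta=e^{-\beta\epsilon_k}\in[0,1).
\end{equation}
We suppress the dependence on $\beta$. We do not assume that
$c_k\ne0$, since this is one of the assertions to be proved. Write
$(A,B)_\sim=\bigl(A\Omega,\frac{1-e^{-\beta H}}{\beta H}B\Omega\bigr)$
for the Duhamel two-point function.

\begin{proposition}\label{pr:positive}
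  Suppose that Assumptions \ref{as:spectrum} and \ref{as:ssb} and
  (\ref{eq:single}) hold.
  \begin{enumerate}
  \item If $\beta<\infty$, then
    $c_k=\lim_n\beta\bigl(F_n(q),F_n(q)\bigr)_\sim>0$.
  \item If $\beta=\infty$ and the variance of $F_n(O)$ is bounded in
    $n$, then $|T(k)|^2\le16K_Oc_k$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  The mean over $x$ of $\cos(k\cdot x)\cos(k\cdot(x+z))$ is
  $\kappa\cos k\cdot z$, where $\kappa=1$ if $k\in\pi\Z^\nu$ and
  $\kappa=\frac12$ otherwise.

  (i) By the KMS symmetry, $\beta(F_n(q),F_n(q))_\sim=\int
  2\lambda^{-1}\tanh(\beta\lambda/2)\,d\mu_n$, which tends to $c_k$.
  It remains to show that $F_n(q)\Omega\not\to0$. Choose $A_0$ at the
  origin with $D=[q,A_0]^*\ne0$. The function
  \begin{equation*}
    \psi(t)=\sum_z\omega\bigl([\tau_zq,\alpha_tA_0]D\bigr)\cos k\cdot z
  \end{equation*}
  is continuous and polynomially bounded by the Lieb--Robinson bound.
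  Also $\psi(0)=\omega(D^*D)>0$, since a KMS state on the simple
  algebra $\cA$ is faithful. An approximate identity therefore
  provides $\hat g\in\cD$ with $\int\psi\,dg\ne0$. Put $A=A_0(g)$ and
  $B=AD-D\alpha_{i\beta}(A)\in\cS$. By (\ref{eq:kms}),
  $\omega(XB)=\omega([X,A]D)$ for all $X$. Hence $\omega(B)=0$, and by
  (\ref{eq:summable})
  \begin{equation*}
    \lim_{n\to\infty}\omega\bigl(F_n(X)F_n(B)\bigr)
    =\kappa\sum_z\omega\bigl([\tau_zX,A]D\bigr)\cos k\cdot z,
    \qquad X\in\cS .
  \end{equation*}
  For $X=B^*$ this shows that $F_n(B)\Omega$ is bounded. For $X=q$ the
  limit is $\kappa\int\psi\,dg\ne0$. Thus $F_n(q)\Omega\not\to0$.

  (ii) This is Bogoliubov's inequality at zero temperature. Let $E$ be
  the spectral projection of $H$ on $[\epsilon_k/2,\infty)$. Then
  $(1-E)F_n(q)\Omega\to0$ by (\ref{eq:single}), and
  $\|EF_n(O)\Omega\|^2\le2K_O/\epsilon_k$ by (\ref{eq:sumrule}). So
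  \begin{equation*}
    \kappa^2|T(k)|^2
    =\lim_{n\to\infty}\bigl|2\,\mathrm{Im}
    \bigl(F_n(q)\Omega,EF_n(O)\Omega\bigr)\bigr|^2
    \le4\,\frac{c_k\epsilon_k}2\,\frac{2K_O}{\epsilon_k}=4K_Oc_k .
    \qedhere
  \end{equation*}
\end{proof}

The variance condition in (ii) holds in the setting of \cite{mv},
where every component of $k$ is non-zero modulo $2\pi$ and the Fourier
transform of the two-point function is regular away from zero
momentum. Indeed, the variance is bounded by integrals of this
transform against the product Fej\'er kernels centred at $\pm k$.
These kernels have constant integral and are uniformly bounded near
zero momentum.

In a ground state, therefore, $c_k>0$ outside the zeros of $T$, and
$c_k$ is bounded away from zero for small $k$. Exceptional wave
vectors can occur there. Take a spin chain with $\Phi=0$ and generator
$\sigma^z$, and let $\omega$ be the state with all spins down, evolved
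for a short time with $\sum_x(\sigma^+_x\sigma^+_{x+1}+\mathrm{h.c.})$.
Then $\omega(\sigma^+_0\sigma^+_1)\ne0$, so the symmetry is broken.
But this evolution changes the staggered magnetization of $\Lambda_n$
only by boundary terms, so $\mu=0$ at $k=\pi$.

\subsection{Goldstone modes for finite wavelengths}

We can now write down the limit system. Let $b^*,b$ be the creation
and annihilation operators of one oscillator, $[b,b^*]=1$. Let
$\tilde\omega_k$ be the state with density matrix
$(1-\theta)\theta^{b^*b}$, which is the vacuum for $\theta=0$. This is
the Gibbs state of $\epsilon_kb^*b$. It is quasi-free and gauge
invariant, and
\begin{equation}\label{eq:oscillator}
  \tilde\omega_k(b^*b)=\frac\theta{1-\theta},\qquad
  \tilde\omega_k\bigl(e^{i(\zeta b^*+\bar\zeta b)}\bigr)
  =\exp\Bigl\{-\frac{|\zeta|^2}2\,\frac{1+\theta}{1-\theta}\Bigr\}.
\end{equation}
For every function $\varphi(\lambda)$ that is finite at
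$\pm\epsilon_k$, with
$\varphi(-\epsilon_k)=\overline{\varphi(\epsilon_k)}$, put
\begin{equation}\label{eq:field}
  F_k(\varphi)=\sqrt{\frac{c_k\epsilon_k}2}\,
  \bigl(\varphi(\epsilon_k)\,b^*+\varphi(-\epsilon_k)\,b\bigr).
\end{equation}
In particular let
\begin{equation}\label{eq:QP}
  Q_k=F_k(1)=\sqrt{\frac{c_k\epsilon_k}2}\,(b^*+b),\qquad
  P_k=F_k(i/\lambda)=i\sqrt{\frac{c_k}{2\epsilon_k}}\,(b^*-b).
\end{equation}
Each $F_k(\varphi)$ is a real linear combination of $Q_k$ and $P_k$.
So the algebra $\tilde{\mathcal B}_k$ generated by this pair equals
the algebra $\tilde{\mathcal C}_k$ generated by all $F_k(\varphi)$.

The following theorem is \cite[Theorem 9]{mv}, together with the
central limit on which it rests. By (i), our $F_k(\hat f)$ is the
fluctuation operator written $F_k([q]_k(f))$ there.

\begin{theorem}\label{th:main}
  Suppose that Assumptions \ref{as:ergodic}--\ref{as:ssb} and
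  (\ref{eq:single}) hold.
  \begin{enumerate}
  \item For all real $f_1,\dots,f_l\in\cM$,
    \begin{equation*}
      \lim_{n\to\infty}
      \omega\bigl(e^{iF_n(q(f_1))}\cdots e^{iF_n(q(f_l))}\bigr)
      =\tilde\omega_k\bigl(e^{iF_k(\hat f_1)}\cdots
      e^{iF_k(\hat f_l)}\bigr).
    \end{equation*}
    In this sense $Q_k$ and $P_k$ are the fluctuation operators of $q$
    and of $\epsilon_k^{-1}\alpha_{\pi/(2\epsilon_k)}(q)$. The
    generator determines this pair and its state uniquely, up to
    unitary equivalence of the GNS representation.

  \item The pair is canonical, $[Q_k,P_k]=ic_k$, where
    $c_k=\lim_n\beta(F_n(q),F_n(q))_\sim>0$ for $\beta<\infty$; for
    $\beta=\infty$ Proposition \ref{pr:positive}(ii) applies. The
    virial theorem holds:
    \begin{equation*}
      \tilde\omega_k(Q_k^2)=\epsilon_k^2\,\tilde\omega_k(P_k^2)
      =\frac{c_k\epsilon_k}2\coth\frac{\beta\epsilon_k}2 .
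    \end{equation*}

  \item The microscopic dynamics induces automorphisms
    $\tilde\alpha^k_tF_k(\varphi)=F_k(e^{it\lambda}\varphi)$ of
    $\tilde{\mathcal B}_k=\tilde{\mathcal C}_k$, and
    \begin{align*}
      \tilde\alpha^k_tQ_k&=Q_k\cos\epsilon_kt
      +\epsilon_kP_k\sin\epsilon_kt,\\
      \tilde\alpha^k_tP_k&=-\epsilon_k^{-1}Q_k\sin\epsilon_kt
      +P_k\cos\epsilon_kt .
    \end{align*}
    The quasi-free state $\tilde\omega_k$ is a $\beta$-KMS state for
    $\tilde\alpha^k_t$ (a ground state if $\beta=\infty$).

  \item The operators $a^\pm_k=(Q_k\mp
    i\epsilon_kP_k)/\sqrt{2\epsilon_k}$ satisfy
    \begin{equation*}
      [a^-_k,a^+_k]=c_k,\qquad
      \tilde\omega_k(a^+_ka^-_k)=\frac{c_k}{e^{\beta\epsilon_k}-1},\qquad
      \tilde\omega_k(a^+_ka^+_k)=\tilde\omega_k(a^+_k)=0 .
    \end{equation*}
  \end{enumerate}
\end{theorem}
\begin{proof}
  By (\ref{eq:single})--(\ref{eq:field}), $\tilde\omega_k(F_k(\hat
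  f)F_k(\hat g))=\langle f,g\rangle$ for real $f,g$. The Weyl
  relations and (\ref{eq:oscillator}) then show that the right hand
  side of (i) is that of (\ref{eq:clt}). The measures $\delta_0$ and
  $\epsilon_k^{-1}\delta_{\pi/(2\epsilon_k)}$ give $Q_k$ and $P_k$.
  Uniqueness holds because the limits in (i) are the scalar products
  of a total set of vectors in the GNS representation.

  Applying $\alpha_t$ to $q(f)$ multiplies $\hat f$ by
  $e^{it\lambda}$. In (\ref{eq:field}) this replaces $b^*$ by
  $e^{it\epsilon_k}b^*$. That is the evolution generated by
  $\epsilon_kb^*b$, whose Gibbs state is $\tilde\omega_k$, and (iii)
  follows.

  Finally $a^+_k=\sqrt{c_k}\,b^*$ and $a^-_k=\sqrt{c_k}\,b$. So (ii)
  and (iv) follow from (\ref{eq:oscillator}), (\ref{eq:QP}) and
  Proposition \ref{pr:positive}.
\end{proof}

\subsection{Goldstone mode for infinite wavelength}

Let $\beta=\infty$, so that $\tilde\omega_k$ is the vacuum for every
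$k$. One arrives at the same oscillator if, as in \cite{mv}, $c_k$ and
$\epsilon_k>0$ are defined as zero temperature limits. Let $k\to0$
through wave vectors for which (\ref{eq:single}) holds. We keep the
finiteness hypothesis of \cite[Assumption 4]{mv}.

\begin{assumption}\label{as:finite}
  The limit $c_0=\lim_{k\to0}c_k$ exists and is finite.
\end{assumption}

By (\ref{eq:QP}), the rescaled coordinates are
\begin{equation*}
  \check Q_k\equiv\epsilon_k^{-1/2}Q_k=\sqrt{c_k/2}\,(b^*+b),\qquad
  \check P_k\equiv\epsilon_k^{1/2}P_k=i\sqrt{c_k/2}\,(b^*-b).
\end{equation*}
Define $\check Q_0,\check P_0$ by the right hand sides with $c_0$ in
place of $c_k$. Let $\tilde\omega_0$ be the vacuum and
$\tilde\alpha^0_u$ the evolution generated by $b^*b$. Then $[\check
Q_0,\check P_0]=ic_0$, and $\tilde\alpha^0_u$ rotates the pair through
the angle $u$.

\begin{theorem}\label{th:infinite}
  Under Assumption \ref{as:finite}, for all polynomials $G_1,G_2$ in
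  two non-commuting variables,
  \begin{equation*}
    \lim_{k\to0}\tilde\omega_k\bigl(G_1(\check Q_k,\check P_k)\,
    \tilde\alpha^k_{u/\epsilon_k}G_2(\check Q_k,\check P_k)\bigr)
    =\tilde\omega_0\bigl(G_1(\check Q_0,\check P_0)\,
    \tilde\alpha^0_uG_2(\check Q_0,\check P_0)\bigr),
  \end{equation*}
  and $\tilde\omega_0$ is a ground state for $\tilde\alpha^0_u$.
\end{theorem}
\begin{proof}
  We have $\tilde\omega_k=\tilde\omega_0$ and
  $\tilde\alpha^k_{u/\epsilon_k}=\tilde\alpha^0_u$. So the expectation
  on the left is a fixed polynomial in $\sqrt{c_k}$. The vacuum is the
  ground state of $b^*b$.
\end{proof}

This is \cite[Theorem 10]{mv}. Under the hypotheses of Proposition
\ref{pr:positive}(ii) we have moreover $c_0>0$, so the limiting pair
does not commute.

We end with a comment on continuous spectrum. Suppose that
$dc_k=2\lambda^{-1}d\mu$ is any measure of mass $c_k$ on
$[\epsilon_k,\infty)$. Theorem \ref{th:clt} still gives a quasi-free
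limit. Up to constant factors, the two-point functions of the rescaled
pair are $\int r^je^{iur}dc_k$, with $r=\lambda/\epsilon_k$ and
$j=0,\pm1$. Since $|r^je^{iur}-e^{iu}|\le(1+|u|)(r-1)$, the conclusion
of Theorem \ref{th:infinite} persists if
\begin{equation*}
  \int\Bigl(\frac\lambda{\epsilon_k}-1\Bigr)dc_k(\lambda)\to0 .
\end{equation*}
The case $j=1$, $u=0$ shows that this condition is also necessary. It
does not follow from the concentration of $dc_k$ at zero frequency, as
the uniform measure on $[\epsilon_k,2\epsilon_k]$ shows. The extension
suggested in the closing remarks of \cite{mv} should therefore be read
with this condition added.

\end{document}
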